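# From creation and annihilation operators to the statistics of many levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The counting operator that relates creation and annihilation operators to the partition function of one level is extended to any number of levels, which need not commute. For quons, the resulting partition function is independent of the one-particle basis, is free from Gibbs' paradox, and is in general not a product over levels. For fixed $|q|<1$, and for a larger class of exchange relations, it gives quantum Boltzmann statistics in the thermodynamic limit, with an explicit error bound. A different regime appears when $c=(1-q)Z_1$ stays finite, where $Z_1$ is the one-particle partition function. In a three-dimensional box, Bose-Einstein condensation occurs at high density if $c<2/\zeta(3/2)$, and at no density if $c\ge2$. The number distribution and the critical density are obtained to first order in $c$.

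## I. INTRODUCTION

The commutation relations of bosons and fermions fix their equilibrium statistics. The situation is less clear for Greenberg's quons [1], defined by

$$a_ja_k^\dagger-q\,a_k^\dagger a_j=\delta_{jk},\qquad a_k|0\rangle=0. \tag{1}$$

Their Fock space has a positive inner product for $-1<q<1$ [2]. However, the ordinary trace on it does not depend on $q$ and suffers from Gibbs' paradox, so there is no thermodynamic limit [3,4].

Other approaches assign a partition function to each level and take the product. Examples are the distribution $1/(e^{\beta(\epsilon-\mu)}-q)$ of Refs. [5,6] and the weights recently used in Ref. [7]. Both lead to Bose-Einstein condensation for every $0<q<1$. Ciolli and Fidaleo [6] point out that the Gibbs factor $1/N!$ repairs the trace at $q=0$, and that no analogue is known for the other values of $q$. The recent theories of transtatistics [8] and paraparticles [9] also give products over levels, and do not cover (1).

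The starting point here is the procedure of Hoyuelos [10]. For one level with $a|n\rangle=\lambda_n|n-1\rangle$, he inserts in the trace a counting operator $\hat\delta$, equal to $a^{\dagger n}a^n/n!$ on $|n\rangle$, and obtains

$$\mathcal Z_\epsilon=\mathrm{tr}(\hat\delta\,x^{\hat n})=\sum_{n\ge0}\frac{|\lambda_1\cdots\lambda_n|^2}{n!}\,x^n,\qquad x=e^{-\beta(\epsilon-\mu)}. \tag{2}$$

Different levels are assumed to be independent, so the relations (1) with $j\ne k$ play no role. I address two questions: what replaces (2) when all the relations are used, and what statistics follows from it.

The counting operator for many levels is introduced in Sect. II. In Sect. III it is shown to give Boltzmann statistics at fixed $q$. Sect. IV treats the region near $q=1$ where this conclusion fails, and Sect. V applies the result to condensation. The conclusions are in Sect. VI.

## II. MANY LEVELS AND THE COUNTING OPERATOR

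Consider one-particle levels $\epsilon_0\le\epsilon_1\le\cdots$, repeated according to degeneracy. Let $x_k=e^{-\beta(\epsilon_k-\mu)}$, with $\sum_kx_k<\infty$. For a sequence $w=(k_1,\dots,k_N)$, let $|w\rangle=a^\dagger_{k_1}\cdots a^\dagger_{k_N}|0\rangle$, without normalization. On the $N$-particle states, I define

$$\hat\delta=\frac1{N!}\sum_w a^\dagger_{k_1}\cdots a^\dagger_{k_N}a_{k_N}\cdots a_{k_1}=\frac1{N!}\sum_w|w\rangle\langle w|. \tag{3}$$

For all the relations considered below, sequences with different occupation numbers $n_k$ give orthogonal states. Then

$$\mathcal Z=\mathrm{tr}\Big(\hat\delta\prod_kx_k^{\hat n_k}\Big)=\sum_{N\ge0}\frac{W_N}{N!},\qquad W_N=\sum_wx_{k_1}\cdots x_{k_N}\langle w|w\rangle. \tag{4}$$

This definition contains the known cases. For bosons and fermions $\hat\delta=1$, and for $q=0$ it is the Gibbs factor. If operators of different levels commute, there are $N!/\prod_kn_k!$ sequences with given occupation numbers, all of the same norm, and (4) is the product of the functions (2).

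The density operator $\hat\varrho=\hat\delta\prod_kx_k^{\hat n_k}/\mathcal Z$ satisfies

$$\hat N\hat\varrho=\sum_kx_k\,a_k^\dagger\hat\varrho\,a_k. \tag{5}$$

This is the operator form of the identity $\bar n=x\overline{|\lambda_{n+1}|^2}$ of Ref. [10]. It determines each sector from the previous one, so $\hat\varrho$ is its only normalized solution that commutes with $\hat N$.

For quons, (3) is invariant under unitary changes of the one-particle basis. Thus $\hat\delta$ commutes with all one-body observables. The norm $\langle w|w\rangle$ is the sum of $q^{\mathrm{inv}\,\pi}$ over the permutations $\pi$ that leave $w$ unchanged, where $\mathrm{inv}\,\pi$ is the number of inversions [2]. Such a $w$ is constant on each cycle of $\pi$, so

$$W_N=\sum_{\pi\in S_N}q^{\mathrm{inv}\,\pi}\prod_{\text{cycles }\mathcal C}P_{|\mathcal C|},\qquad P_\ell=\sum_kx_k^\ell. \tag{6}$$

Up to third order in the fugacity,

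$$\ln\mathcal Z=P_1+\frac q2P_2+\frac{q^2}3P_3+\frac{q^3-q}6P_1P_2+\cdots. \tag{7}$$

The term $P_1P_2$ shows that $\mathcal Z$ is not a product over levels unless $q=0$ or $\pm1$. It also grows as the square of the volume, so the thermodynamic limit cannot be taken term by term.

## III. QUONS AND QUANTUM BOLTZMANN STATISTICS

The argument of this section applies to more general particles. Let each level have $g$ internal states, included in the sums over $w$, and let

$$a_{j\alpha}a^\dagger_{k\alpha'}=\delta_{jk}\delta_{\alpha\alpha'}+\sum_{\gamma,\gamma'}R_{\alpha\gamma,\alpha'\gamma'}\,a^\dagger_{k\gamma}a_{j\gamma'}. \tag{8}$$

Here $R$ is a Hermitian matrix of norm $\kappa<1$. I assume that the Fock inner product is positive, which is the case whenever $R$ satisfies the braid relation [11]. Quons have $g=1$ and $\kappa=|q|$. It is enough to consider finitely many levels, because the bounds below do not depend on their number and all terms in (4) are nonnegative.

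We first need a known bound [11,12], whose proof is short. Let $B_N$ be the norm of $\sum a^\dagger_{k\alpha}a_{k\alpha}$ on $N$-particle states. For $N$-particle vectors $\xi_{j\alpha}$, Eq. (8) gives

$$\Big\|\sum a^\dagger_{j\alpha}\xi_{j\alpha}\Big\|^2=\sum\|\xi_{j\alpha}\|^2+\sum R_{\alpha\gamma,\alpha'\gamma'}\langle a_{k\gamma}\xi_{j\alpha}|a_{j\gamma'}\xi_{k\alpha'}\rangle\le(1+\kappa B_N)\sum\|\xi_{j\alpha}\|^2 .$$

The best constant in this inequality is $B_{N+1}$. Since $B_0=0$, we have $B_N\le1/(1-\kappa)$.

Now define

$$X=g\sum_kx_k,\qquad \eta=\frac{g\kappa x_0}{1-\kappa}.$$

From (8),

$$\sum_{k,\alpha}x_k\,a_{k\alpha}a^\dagger_{k\alpha}=X+\sum_{k,\gamma,\gamma'}x_k\,\tau_{\gamma\gamma'}\,a^\dagger_{k\gamma}a_{k\gamma'},$$

where $\tau_{\gamma\gamma'}=\sum_\alpha R_{\alpha\gamma,\alpha\gamma'}$ has norm at most $g\kappa$. The last sum is therefore an operator between $-\eta$ and $\eta$. Take the expectation in $|w\rangle$, multiply by $x_{k_1}\cdots x_{k_N}$ and sum over $w$. The result is

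$$|W_{N+1}-XW_N|\le\eta\,W_N. \tag{9}$$

Hence $\sum_NW_Nt^N/N!$ converges for all $t$, and for $t\ge0$ its logarithmic derivative differs from $X$ by at most $\eta$. Integrating from 0 to 1,

$$\boxed{\;|\ln\mathcal Z-X|\le\eta\;} \tag{10}$$

for every spectrum, temperature and chemical potential.

The occupation numbers follow from (10). Let $n_S$ be the number of particles in a set $S$ of levels, and let $X_S=g\sum_{k\in S}x_k$. Multiply the $x_k$ in $S$ by $e^h$, with $|h|\le1$. Jensen's inequality and two applications of (10) give

$$h\,\bar n_S\le\ln\overline{e^{hn_S}}\le(e^h-1)X_S+4\eta\le(h+h^2)X_S+4\eta .$$

Choosing $h=\pm\min(1,2\sqrt{\eta/X_S})$,

$$|\bar n_S-X_S|\le4\sqrt{\eta X_S}+4\eta. \tag{11}$$

At fixed fugacity, $X$ is proportional to the volume and $\eta$ is constant. So the pressure is the Boltzmann pressure, and every macroscopic band of levels has the Boltzmann occupation. The density can take any value, while $\bar n_0$ stays bounded. There is neither Gibbs' paradox nor condensation.

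For quons, the relative error in (10) is $|q|/[(1-|q|)Z_1]$, where $Z_1=\sum_kx_k/x_0$. A different pressure is possible only if $(1-|q|)Z_1$ does not tend to infinity.

## IV. QUONS CLOSE TO BOSONS

Set $\epsilon_0=0$ and $p_\ell=\sum_ke^{-\ell\beta\epsilon_k}$, so that $p_1=Z_1$. I assume that the spectrum depends on a large parameter $V$ in such a way that

$$\max(1,v_\ell)\le p_\ell\le(1+v_\ell^{1/d})^d,\qquad v_\ell=V\ell^{-s}, \tag{12}$$

for some $d\ge1$ and $s>1$. This covers two standard systems.

- For a periodic cube in dimension $d\ge3$, $V$ is the volume in units of the thermal wavelength and $s=d/2$. Here $p_\ell^{1/d}=\sum_{j\in\mathbb Z}\exp(-\pi j^2/v_\ell^{2/d})$, and (12) follows from Poisson summation and comparison with an integral.
- For an isotropic harmonic trap in dimension $d\ge2$, $V=(\beta\hbar\omega)^{-d}$ and $s=d$. Here $p_\ell^{1/d}=1/[1-\exp(-v_\ell^{-1/d})]$.

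I work with a fixed number of particles and take the limit

$$V\to\infty,\qquad N/V\to\rho>0,\qquad q=e^{-c/V},\quad c>0. \tag{13}$$

Then $(1-q)Z_1\to c$ and $(1-q)N\to c\rho$.

By (6), the occupation numbers can be sampled in two steps. First choose $\pi\in S_N$ with probability proportional to $q^{\mathrm{inv}\,\pi}\prod_{\mathcal C}p_{|\mathcal C|}$. Then place each cycle, independently, in level $k$ with probability $e^{-\ell\beta\epsilon_k}/p_\ell$, where $\ell$ is its length. Let $\mathbb E$ denote the mean value, and let $N_\ell$ be the number of points in cycles of length $\ell$.

For $q=1$ this is the cycle representation of the Bose gas [13]. For $p_\ell=1$ it is the Mallows model, studied at this scale in Refs. [14,15]. In particular, Mukherjee [15] expresses its short-cycle counts through cyclic integrals of a kernel. Here the number of cycles is extensive, and the cycles modify the kernel.

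### A. A matrix that replaces the fugacity

For a permutation $\pi$, define

$$F(i,j)=\#\{h\le i:\pi(h)\le j\},\qquad \Delta(i,j)=F(i,i)+F(j,j)-2F(i,j).$$

We have $|\Delta(i,j)|\le|i-j|$. Let $K$ be the matrix, indexed by the $m=N_1$ fixed points of $\pi$, with entries

$$K_{ij}=q^{\Delta(i,j)}/p_1. \tag{14}$$

The entries are positive and $O(1/V)$. Let $r$ be the largest eigenvalue of $K$; if $m=0$, set $r$ and all traces equal to zero. For $i<i'$ and $j<j'$,

$$K_{ij}K_{i'j'}=q^{-2\nu}K_{ij'}K_{i'j}, \tag{15}$$

where $\nu$ counts the $h\in(i,i']$ with $\pi(h)\in(j,j']$. Thus $0\le\nu\le i'-i$. These two inequalities give a lower and an upper bound on the trace of $M=K^\ell$.

Since $\nu\ge0$, the $2\times2$ minors of $K$ are nonnegative. By the Cauchy-Binet formula, so are those of $M$. For a positive matrix with this property, the product of the entries along a closed path is at most the product of the diagonal entries at the points visited. Indeed, for $i<i'$ and $j<j'$, replacing $M_{ij'}M_{i'j}$ by $M_{ij}M_{i'j'}$ never decreases the product, and finitely many replacements leave only diagonal entries. It follows that $\mathrm{tr}\,M^J\le(\mathrm{tr}\,M)^J$. Taking the $J$-th root and $J\to\infty$ gives $r^\ell\le\mathrm{tr}\,M$.

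Since also $\nu\le i'-i$, we have $K_{ij}K_{i'j'}\le q^{-2|i-i'|}K_{ij'}K_{i'j}$ for any order of the indices. Multiplying by $(K^{\ell-1})_{ji}(K^{\ell-1})_{j'i'}$ and summing over $j,j'$,

$$M_{ii}M_{i'i'}\le q^{-2|i-i'|}M_{ii'}M_{i'i}.$$

Let $\psi$ be the positive eigenvector of $K$. Combining the terms $(i,i')$ and $(i',i)$ by the inequality of arithmetic and geometric means,

$$r^\ell\,\mathrm{tr}\,M=\sum_{i,i'}M_{ii}M_{ii'}\frac{\psi_{i'}}{\psi_i}\ge\sum_{i,i'}\sqrt{M_{ii}M_{i'i'}M_{ii'}M_{i'i}}\ge\sum_{i,i'}M_{ii}\,q^{|i-i'|}M_{i'i'}. \tag{16}$$

The $N\times N$ matrix $Q_N=(q^{|i-j|})$ is positive definite. The solution of $Q_Nu=(1,\dots,1)$ is $u_1=u_N=1/(1+q)$, with all other components equal to $(1-q)/(1+q)$. Their sum, known as the magnitude of equally spaced points on a line [16], is

$$D_N=1+(N-1)\frac{1-q}{1+q}\;\longrightarrow\;D=1+\frac{c\rho}2 .$$

The Cauchy-Schwarz inequality for the form $Q_N$, applied to $u$ and to the vector $(M_{ii})$ extended by zeros, shows that the last sum in (16) is at least $(\mathrm{tr}\,M)^2/D_N$. Altogether, for every $\pi$,

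$$r^\ell\le\mathrm{tr}\,K^\ell\le D_N\,r^\ell. \tag{17}$$

We also need a bound on $r$. The fixed points contribute $|a-b|$ to $\Delta(i,j)$, where $a$ and $b$ are the ranks of $i$ and $j$ among the fixed points. The other points contribute to $q^\Delta$ a factor that, as a matrix, has unit diagonal and nonnegative $2\times2$ minors. Its product along any closed path is at most 1. Hence $\mathrm{tr}\,K^\ell\le\mathrm{tr}\,Q_m^\ell/p_1^\ell$, and

$$r\le\|Q_m\|/p_1. \tag{18}$$

Finally, suppose that $\pi$ is changed at a bounded number of arguments. The entries of $K$ change by a factor $1+O(1/V)$, and a bounded number of rows and columns appear or disappear. So $\mathrm{tr}\,K^\ell$ changes by $O(1/V)$. By (17), the new eigenvalue satisfies $r'^\ell\le D_Nr^\ell+O(1/V)$ for each fixed $\ell$, and conversely. Since $r$ is bounded and $\ell$ is arbitrary, $r$ changes by $o(1)$, uniformly in $\pi$.

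### B. Short cycles

Fix $\ell\ge2$. Take distinct fixed points $i_1,\dots,i_\ell$ of $\pi$ and join them, in this order, into a cycle. Call the result $\pi'$. This is a bijection onto the permutations with a marked point in a cycle of length $\ell$.

An assignment $i\mapsto j$ takes part in $i+j-2F(i,j)+O(1)$ inversions, and $F$ is the same for $\pi$ and $\pi'$ up to $O(\ell)$. Therefore, with $i_{\ell+1}=i_1$,

$$\mathrm{inv}\,\pi'-\mathrm{inv}\,\pi=\sum_{a=1}^\ell\Delta(i_a,i_{a+1})+O(\ell^2).$$

The ratio of the probabilities of $\pi'$ and $\pi$ is then $p_\ell\prod_aK_{i_ai_{a+1}}\,[1+O(1/V)]$. Sequences with repeated indices contribute only $O(1/V)$ to $\mathrm{tr}\,K^\ell$. So, for any bounded function $f$ that changes by $O(1/V)$ in this operation,

$$\mathbb E[fN_\ell]=p_\ell\,\mathbb E[f\,\mathrm{tr}\,K^\ell]+O(1).$$

We may choose $f=N_\ell/V-\ell^{-s}\,\mathrm{tr}\,K^\ell$. Since $p_\ell/V\to\ell^{-s}$, this yields

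$$\mathbb E\big[(N_\ell/V-\ell^{-s}\,\mathrm{tr}\,K^\ell)^2\big]\to0. \tag{19}$$

The same holds for $\ell=1$, because $N_1=p_1\mathrm{tr}\,K$.

The variables $r$, $\mathrm{tr}\,K^\ell$ and $n_0/V$ are bounded, so along subsequences they converge jointly in distribution. Denote their limits by $r$, $t_\ell$ and $\rho_0$. From now on, a statement about these limits means that it holds with probability one for every such subsequence. From (17) and (19), $\sum_\ell\ell^{-s}r^\ell\le\sum_\ell\ell^{-s}t_\ell\le\rho$. In particular, $r\le1$.

### C. Long cycles

Long cycles are controlled by splitting and merging, as in the study of random transpositions [17]. Let $G_{\ell\ell'}$ count the ordered pairs $(i,j)$ that lie in different cycles, of lengths $\ell$ and $\ell'$. Exchanging the images of $i$ and $j$ merges the two cycles. In the new permutation $j$ is the $\ell'$-th iterate of $i$, so this is a bijection onto the permutations with a marked point in a cycle of length $\ell+\ell'$.

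The number of inversions changes by less than $2N$. With a constant $C\ge q^{-2N}$, which is available by (13), the ratio of the probabilities after and before merging is within a factor $C$ of $p_{\ell+\ell'}/(p_\ell p_{\ell'})$. This has two consequences.

First, the particles outside short cycles are in the ground level. For $\ell\le\ell'$, Eq. (12) gives $p_{\ell'}\le2^{d+s}p_{2\ell'}\le2^{d+s}p_{\ell+\ell'}$, so

$$\mathbb E\,G_{\ell\ell'}\le2^{d+s}C\,p_\ell\,\mathbb E\,N_{\ell+\ell'} .$$

Let $Y$ be the number of points in cycles with length in $(L,bV]$, where $L$ and $b>0$ are fixed. At most $bVN$ ordered pairs of these points lie in a common cycle. Summing the last inequality,

$$\mathbb E\,Y^2\le bVN+2^{d+s+1}CN\sum_{L<\ell\le bV}p_\ell\le C'V^2\Big(b+\sum_{\ell>L}\ell^{-s}\Big), \tag{20}$$

with $C'$ independent of $V$, $L$ and $b$.

A cycle of length $\ell$ is placed in the ground level with probability $1/p_\ell$. By (12), this tends to 0 for $\ell\le L$, and to 1 uniformly for $\ell>bV$. Therefore

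$$\mathbb E\Big|n_0-\sum_{\ell>L}N_\ell\Big|\le\mathbb E\,Y+o(V).$$

Taking $V\to\infty$, then $b\to0$ and $L\to\infty$, we obtain $\rho_0=\rho-\sum_\ell\ell^{-s}t_\ell$.

Second, a condensate requires $r=1$. The function $f=\max(1-r,0)$ changes by $o(1)$, uniformly, when two cycles are merged. We also have $p_{\ell+\ell'}\le p_{\ell'}$ and $\sum_{\ell'}G_{\ell\ell'}\le NN_\ell$. Thus

$$\mathbb E\Big[f\sum_{\ell'\ge1}N_{\ell+\ell'}\Big]\le\frac{CN}{p_\ell}\,\mathbb E\big[(f+o(1))N_\ell\big].$$

In the limit this gives $\mathbb E[(1-r)\rho_0]\le C\rho D\,\mathbb E[(1-r)r^\ell]$, which tends to zero as $\ell\to\infty$.

Collecting the results, for all $c>0$ and $\rho>0$,

$$\boxed{\;\rho=\rho_0+\sum_{\ell\ge1}\frac{t_\ell}{\ell^s},\qquad(1-r)\rho_0=0,\qquad r^\ell\le t_\ell\le\Big(1+\frac{c\rho}2\Big)r^\ell,\qquad r\le1.\;} \tag{21}$$

For $c\to0$ these become Einstein's equations for the Bose gas with fugacity $r$.

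The mean occupation of level $k$ is $\sum_\ell e^{-\ell\beta\epsilon_k}\mathbb E N_\ell/p_\ell$, and $N_\ell/p_\ell\le\ell^sN/V$. By dominated convergence, the number distribution at energy $\epsilon>0$ is

$$\bar n(\epsilon)=\sum_{\ell\ge1}\mathbb E[t_\ell]\,e^{-\ell\beta\epsilon}\le\frac{1+c\rho/2}{e^{\beta\epsilon}-1}. \tag{22}$$

## V. APPLICATION TO BOSE-EINSTEIN CONDENSATION

Let $\zeta=\zeta(s)$, the critical density of bosons. From (21),

$$\rho_0\ge\rho-\zeta\Big(1+\frac{c\rho}2\Big). \tag{23}$$

For a bound in the opposite direction, we use (18). If $m/V\to\theta$, the Riemann sums $\|Q_m\|/V$ converge to the largest eigenvalue $\Lambda(\theta)$ of the kernel $e^{-c|u-v|}$ on an interval of length $\theta$. Its eigenfunction is $\cos\xi u$, with $u$ measured from the centre, and

$$\Lambda(\theta)=\frac{2c}{c^2+\xi^2},\qquad\xi\tan\frac{\xi\theta}2=c,\qquad0<\xi<\frac\pi\theta .$$

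The function $\Lambda$ increases with $\theta$ and is strictly smaller than $2/c$. Since $m/V\to t_1$, Eq. (18) becomes $r\le\Lambda(t_1)$.

Suppose that $\rho_0>0$. Then $r=1$, so $\Lambda(t_1)\ge1$. This requires $c<2$ and $t_1\ge\arccos(1-c)/\sqrt{c(2-c)}$. In addition, $t_\ell\ge1$ for all $\ell\ge2$. Together with (21) and (23), this proves

$$\boxed{\begin{aligned}
\rho_0&=0&&\text{for all }\rho,\ \text{ if }c\ge2,\\
\rho_0&=0&&\text{if }c<2\ \text{ and }\ \rho\le\zeta-1+\frac{\arccos(1-c)}{\sqrt{c(2-c)}},\\
\rho_0&>0&&\text{if }c<\frac2\zeta\ \text{ and }\ \rho>\frac{\zeta}{1-c\zeta/2}.
\end{aligned}} \tag{24}$$

In three dimensions, $2/\zeta\simeq0.77$ for the box and $2/\zeta\simeq1.66$ for the trap. Since $\zeta(s)\to1$ for large $s$, the constant 2 cannot be lowered for the whole class (12).

Since $Z_1$ increases with temperature, the first line of (24) puts a ceiling on the condensation temperature of a given container. Above the temperature at which $(1-q)Z_1=2$, no increase of the density produces a condensate.

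### A. Small violations of Bose statistics

For small $c$ the traces can be evaluated. Let $\rho$ lie in a compact subset of $(0,\infty)$ and let $c\le1$. The constants in the error terms depend only on this set and on $s$. By (21), either $r=1$ or $\rho\le D\zeta r$. So $t_1\ge r$ is bounded below, and we may assume that $m/V$ is bounded below.

The matrix $\hat K=p_1K/m$ has trace 1 and entries $[1-c\Delta(i,j)/V+O(c^2)]/m$. Define

$$\bar\Delta=\frac1{Vm^2}\sum_{i,j}\Delta(i,j),$$

where the sum is over fixed points. The column sums of $\hat K$ are $1+O(c)$, and the components of $\psi$ are equal up to a factor $1+O(c)$. The largest eigenvalue $\hat r$ of $\hat K$ is the mean of the column sums with weights $\psi_j$. Therefore $\hat r=1-c\bar\Delta+O(c^2)$.

The sum of the squared entries of $\hat K$ is $1-2c\bar\Delta+O(c^2)=\hat r^2+O(c^2)$. By Schur's inequality, the squared moduli of the other eigenvalues add up to $O(c^2)$. Hence

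$$\mathrm{tr}\,K=r\,[1+c\bar\Delta+O(c^2)],\qquad\mathrm{tr}\,K^\ell=r^\ell\,[1+O(c^2)]\quad(\ell\ge2), \tag{25}$$

uniformly in $\ell$.

It remains to find $\bar\Delta$. For $i<j$, the quantity $[\Delta(i,j)+\Delta(j,i)]/2$ counts the $h$ for which both $h$ and $\pi(h)$ lie in $(i,j]$. Suppose first that $\pi=\sigma\pi_0\sigma^{-1}$, with $\pi_0$ given and $\sigma$ uniform in $S_N$. For a random pair of fixed points, another fixed point is counted with probability $1/3$, and a point that is not fixed with probability $1/6$. The mean of $\bar\Delta$ is thus $(N+m)/(6V)+O(1/V)$.

A transposition in $\sigma$ affects $O(mN)$ of the triples $(i,j,h)$, so it changes $\bar\Delta$ by $O(1/V)$. The concentration inequality for permutations [18] states that a function that changes by at most $a$ under a transposition deviates from its mean by more than $y$ with probability at most $2e^{-y^2/(2Na^2)}$. Here the exponent is of order $-y^2V$.

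Conditioned on the cycle lengths, the actual distribution of $\pi$ exceeds this uniform one by a factor of at most $q^{-N^2/2}=e^{O(cV)}$. Taking $y$ to be a large enough multiple of $\sqrt c$, we find that $\bar\Delta=(N+m)/(6V)+O(\sqrt c)$ with probability tending to one. Since $t_1=r+O(c)$, Eqs. (21) and (25) give

$$\rho=\rho_0+\sum_{\ell\ge1}\frac{r^\ell}{\ell^s}+\frac{c\,r(\rho+r)}6+O(c^{3/2}). \tag{26}$$

Let $A=\rho-\zeta-c(\rho+1)/6$. If $r=1$, Eq. (26) gives $\rho_0=A+O(c^{3/2})$. If $r<1$, then $\rho_0=0$ and $A\le O(c^{3/2})$. Consequently

$$\boxed{\;\rho_0=\max(A,0)+O(c^{3/2}),\qquad\rho_c=\zeta+\frac{\zeta+1}6\,c+O(c^{3/2}).\;} \tag{27}$$

The second formula means that $\rho_0=0$ below, and $\rho_0>0$ above, an interval of width $O(c^{3/2})$ around the stated value. Above that interval $r=1$, and (22) becomes

$$\bar n(\epsilon)=\frac1{e^{\beta\epsilon}-1}+\frac{c(\rho+1)}6\,e^{-\beta\epsilon}+O(c^{3/2}) \tag{28}$$

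for each fixed $\epsilon>0$. To first order, the deformation removes particles from the condensate and adds them to the thermal cloud with a Boltzmann distribution.

The relative shift of the critical density is $(1-q)N(\zeta+1)/(6\zeta^2)$ to leading order. The product formula of Ref. [6] gives $\rho_c=\zeta/q$, a relative shift of only $1-q$. An amplification with the number of particles is also known for bound states of quons, where the exchange parameter of $N$ constituents is $q^{N^2}$ [19].

## VI. CONCLUSIONS

The counting operator (3) extends the single-level formula of Ref. [10] to levels that do not commute. It recovers that formula for commuting levels, reduces to the ordinary trace for bosons and fermions, and supplies a Gibbs factor for every $q$. Like its single-level version, it is a prescription for the statistical weights. All the results above are consequences of this prescription, and they do not concern the unweighted trace of Refs. [3,4].

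Once the relations between different levels are included, the quon gas behaves differently from the product models of Refs. [5–7,10]. At fixed $|q|<1$ it is a Boltzmann gas in the thermodynamic limit, and so is every system of the form (8) with $\kappa<1$ and a positive Fock inner product. The passage to Bose statistics takes place when $1-q$ is of order $1/N$. In that region, condensation survives at high density for $(1-q)Z_1<2/\zeta(s)$ and disappears for $(1-q)Z_1\ge2$. The first corrections to the Bose gas are (27) and (28).

Three questions are left open. I have not determined whether condensation occurs for $2/\zeta(s)\le c<2$. I have not shown that the limits $t_\ell$ are unique and deterministic, although the results hold for all of them. Finally, in the corresponding region near $q=-1$ the terms of (6) have both signs, and only the bounds of Sect. III apply.
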